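\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\bmu}{\overline{\mu}}
\def\PP{{\mathbf P}}
\def\OO{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Minimal resolutions and theta divisors]{Minimal resolutions and theta divisors on complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C\subset \PP^r$ be a smooth non-degenerate complex curve of degree $d$ and genus $g$, and let $\Gamma\subset C$ be a general set of $\gamma\geq \max\{g,P_C(\mathrm{reg}\, C)\}$ points. The Betti diagram of $\Gamma$ consists of that of $C$ and two further rows, indexed by $u-1$ and $u$, where $P_C(u-1)\leq \gamma<P_C(u)$. The curve satisfies the \emph{Minimal Resolution Conjecture} (MRC) of \cite{Mus}, \cite{FMP} if these rows never overlap, that is, if
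$$b_{i+1,u-1}(\Gamma)\cdot b_{i,u}(\Gamma)=0$$
for all $i$ and all such $\gamma$.

This is a question about theta divisors. We say that a vector bundle $E$ on $C$ satisfies \emph{Raynaud's condition} if, for every integer $j$ and a general $\xi\in \Pic^j(C)$,
\begin{equation}\label{raynaud}
H^0(C,E\otimes \xi)=0\quad \mbox{or}\quad H^1(C,E\otimes \xi)=0.
\end{equation}
For a bundle of integral slope this means that $E$ has a theta divisor, or equivalently that some twist of $E$ by a line bundle is an Ulrich bundle. Set $Q:=T_{\PP^r}(-1)$. By \cite{FMP} Corollary 1.8 and Serre duality, $C$ satisfies MRC exactly when all the bundles $\bigwedge^i Q_{|C}$ satisfy Raynaud's condition.

Stability does not imply (\ref{raynaud}). The first counterexamples are due to Raynaud \cite{R}, and Popa \cite{P} found others among the bundles $\bigwedge^i Q_{|C}$ themselves; see \cite{B} for a survey. Positive results on MRC have mostly concerned curves with general moduli. Aprodu, Farkas and Ortega \cite{AFO} proved it for general Brill--Noether curves in a large part of the range $d\geq 2r$, and Farkas and Larson \cite{FL} covered that whole range. Both proofs go by degeneration and give no information on a prescribed curve. The main result that applies to \emph{every} member of a family is the theorem of Farkas, Musta\c t\u a and Popa \cite{FMP} on canonical curves.

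Our first result is a statement of this second kind for complete intersections. In large degree these curves lie far outside the Brill--Noether range.

\begin{thm}\label{ci}
Let $r\geq 3$ and let $C\subset \PP^r$ be a smooth complete intersection curve of type $(d_1,\ldots,d_{r-1})$, where $2\leq d_1\leq \cdots\leq d_{r-1}$.
\begin{enumerate}
\item[(a)] If $d_1\geq 2^{10r}$, then $C$ satisfies the Minimal Resolution Conjecture.
\item[(b)] If $\deg(C)\geq 2^{5r2^r}$ and $T_{\PP^r|C}$ is stable, then $C$ satisfies the Minimal Resolution Conjecture.
\item[(c)] The bundle $T_{\PP^r|C}$ is stable whenever $d_1>r$. It is also stable for a general curve of any type.
\end{enumerate}
\end{thm}

Thus in each $\PP^r$, apart from finitely many types, MRC holds for the general complete intersection curve, and for every smooth one whose equations have degree greater than $r$. The last two rows of the Betti diagram of $\Gamma$ are then given by
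$$b_{i+1,u-1}(\Gamma)=\binom ri\max\{c_i,0\},\qquad b_{i,u}(\Gamma)=\binom ri\max\{-c_i,0\},$$
where $c_i:=du-\gamma+1-g-\frac{id}{r}$.

\vskip 4pt

Theorem \ref{ci} comes from a restriction theorem for arbitrary stable bundles. Mehta and Ramanathan \cite{MR} showed that slope stability is preserved on a general complete intersection curve of high degree. Bogomolov \cite{Bo} and Langer \cite{La} obtained versions for all smooth members of a linear system. We show that the restriction even has a theta divisor, in the sense of (\ref{raynaud}).

\begin{thm}\label{restriction}
Let $X\subset \PP^r$ be a normal projective variety of dimension $k\geq 2$ and let $E$ be a slope stable vector bundle on $X$. There is an integer $m_0$ such that $E_{|C}$ satisfies Raynaud's condition for \emph{every} smooth curve $C$ cut out on $X$ by $k-1$ hypersurfaces of degrees at least $m_0$.
\end{thm}

An explicit value of $m_0$ is given in (\ref{m0}). Faltings' criterion \cite{F} provides, for a semistable bundle on a curve, an auxiliary bundle of some rank whose tensor product with it has no cohomology. In the situation of Theorem \ref{restriction}, a line bundle suffices whenever Riemann--Roch allows it. For resolutions of points we deduce the following.

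\begin{cor}\label{sections}
Let $X\subset \PP^r$ be a normal projective variety of dimension at least $2$ on which $T_{\PP^r}$ is slope stable. Then every smooth complete intersection curve on $X$, cut out by hypersurfaces of sufficiently large degrees, satisfies the Minimal Resolution Conjecture.
\end{cor}

The hypothesis holds for every linearly normal $K3$ surface $S$, by \cite{Ca}. Hence the theorem of \cite{FMP} on smooth curves in $|\OO_S(1)|$ extends to all smooth curves in $|\OO_S(m)|$ for $m\gg 0$. The hypothesis also holds for any smooth variety embedded by a high power of an ample line bundle, see \cite{ELM}, \cite{Re}.

\vskip 4pt

These results rest on a numerical criterion which involves only the curve. For a bundle $E$ of rank $n\geq 2$ on $C$, set
$$\sigma(E):=\min\bigl\{\mu(G)-\mu(E): G \mbox{ a quotient bundle of } E,\ 0<\rk(G)<n\bigr\}.$$
Stability of $E$ means that $\sigma(E)>0$.

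\begin{thm}\label{numerical}
Let $C\subset \PP^r$ be any smooth curve of degree $d$ and genus $g$, and let $E$ be a globally generated vector bundle on $C$ of rank $n\geq 2$ and degree $e$. If
$$g\cdot \sigma(E)\geq 10n^2(e+n^2d)^2,$$
then $E$ satisfies Raynaud's condition.
\end{thm}

The proof uses no degeneration. We start from a very special twist of $E$, with both $H^0$ and $H^1$ non-zero, and subtract a general divisor $\Gamma$ so that the Euler characteristic becomes as close to zero as possible. The space $H^0$ moves with $\Gamma$, while $H^1$ does not change at all. A dimension count then shows that the Petri pairing between $H^0$ and $(H^1)^{\vee}$ has no zero divisors. Consequently a first order deformation in the Jacobian kills one of the two groups.

Several ingredients are borrowed. The last step uses the derivative complex of Green and Lazarsfeld \cite{GL}. Lemma \ref{points} adapts a stationarity argument from the theory of secant varieties, see \cite{A}, \cite{BC}. Lemma \ref{margin} follows the proof of the restriction theorem in \cite{Bo}, \cite{La}, keeping track of the distance from instability.

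The constants above have not been optimized. We do not settle MRC for complete intersections of small degree, and we do not know whether the stability hypothesis in Theorem \ref{ci}(b) is automatic when $d_1\leq r$.

\section{General points and theta divisors}

In this section we prove Theorem \ref{numerical}. Throughout, $C$ is a smooth connected projective curve of genus $g$, and a point of $C^j$ is identified with the corresponding effective divisor. Raynaud's condition always holds for line bundles. It is preserved by tensoring with a line bundle, by dualizing, and by taking direct sums of bundles of the same slope.

For a vector bundle $E$ on $C$ we set
$$\lambda(E):=\max\Bigl\{\frac{h^0(C,F)}{\rk(F)}: 0\neq F\subseteq E \mbox{ a subbundle}\Bigr\}.$$
The estimates in the next lemma do not depend on the genus.

\begin{lem}\label{points}
Let $E$ be a vector bundle of rank $n$ on $C$ and let $j\geq 0$.
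\begin{enumerate}
\item[(a)] The closed set $\{\Gamma\in C^j: H^0(E(-\Gamma))\neq 0\}$ has dimension less than $\lambda(E)+n$.
\item[(b)] If $\lambda(E)=h^0(E)/n$ and $h^0(E)-nj\geq \binom n2$, then $h^0(E(-\Gamma))=h^0(E)-nj$ for a general $\Gamma\in C^j$.
\end{enumerate}
\end{lem}

\begin{proof}
For an effective divisor $\Gamma$, let $F_\Gamma\subseteq E$ be the saturation of the subsheaf generated by $H^0(E(-\Gamma))\subseteq H^0(E)$. For a general $\Gamma\in C^i$, put $a_i:=h^0(E(-\Gamma))$ and $\rho_i:=\rk(F_\Gamma)$. One further general point imposes exactly $\rho_i$ conditions, so $a_i-a_{i+1}=\rho_i$. The sequence $(\rho_i)$ is non-increasing, because $F_{\Gamma+p}\subseteq F_\Gamma$.

We claim that if $\rho_i=\rho_{i+1}=\rho>0$, then there is a subbundle $F\subseteq E$ of rank $\rho$ with
\begin{equation}\label{stationary}
h^0(F)=\rho i+a_i.
\end{equation}
Indeed, on a dense symmetric open set $U\subseteq C^{i+1}$ we have $F_\Gamma=F_{\Gamma-p}$ for each point $p$ of $\Gamma$, since these are nested subbundles of equal rank. So $F_\Gamma$ is unchanged when a single coordinate of $\Gamma$ is changed within $U$. Two general points of $U$ are joined by a chain of $i+1$ such changes. Hence $F_\Gamma$ is a fixed subbundle $F$ for general $\Gamma$ of degree $i+1$, and therefore also for general $\Gamma$ of degree $i$. For the latter, the space $H^0(F(-\Gamma))=H^0(E(-\Gamma))$ generates $F$ generically. Thus each of the first $i$ general points imposes $\rho$ conditions on $H^0(F)$, which gives (\ref{stationary}).

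(a) In (\ref{stationary}) we have $a_i>0$, hence $i<\lambda(E)$. So for $i\geq \lambda(E)$ the sequence $(\rho_i)$ decreases strictly until it reaches zero. It follows that $a_{j_0}=0$ for $j_0:=\lceil \lambda(E)\rceil+n$. An irreducible subvariety of $C^j$ of dimension at least $j_0$ dominates $C^{j_0}$ under one of the coordinate projections, so its general point $\Gamma$ satisfies $H^0(E(-\Gamma))=0$. The set in question therefore has dimension at most $j_0-1<\lambda(E)+n$.

(b) Suppose $\rho_i=\rho_{i+1}=\rho$ with $0<\rho<n$. As $h^0(E)\leq ni+a_i$, equation (\ref{stationary}) gives
$$\frac{h^0(F)}{\rho}=i+\frac{a_i}{\rho}>i+\frac{a_i}{n}\geq \frac{h^0(E)}{n},$$
contrary to the hypothesis. So once $\rho_i<n$, the sequence decreases strictly to zero, and $a_i=\rho_i+\rho_{i+1}+\cdots\leq \binom n2$. For $i<j$ we have $a_i\geq h^0(E)-ni>\binom n2$, and hence $\rho_i=n$.
\end{proof}

The following cohomological criterion is the central step of the paper.

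\begin{prop}\label{criterion}
Let $E$ be a vector bundle of rank $n\geq 2$ on $C$ and put $\beta:=h^1(C,E)$. Assume that $\beta\geq n^2$ and that
\begin{equation}\label{gap}
\frac{h^0(C,F)}{\rk(F)}\leq \frac{h^0(C,E)}{n}-2\beta
\end{equation}
for every subbundle $F\subset E$ with $0<\rk(F)<n$. Then $E$ satisfies Raynaud's condition.
\end{prop}

\begin{proof}
Put $\alpha:=h^0(E)$. By (\ref{gap}) we have $\lambda(E)=\alpha/n$ and $\alpha>\beta$. Let $j$ be either of the integers
$$\Bigl\lfloor \frac{\alpha-\beta}{n}\Bigr\rfloor,\qquad \Bigl\lceil \frac{\alpha-\beta}{n}\Bigr\rceil.$$
It suffices to prove (\ref{raynaud}) for a general $\xi\in\Pic^{-j}(C)$. Indeed, $\chi(E\otimes \xi)=\alpha-\beta-nj$, so this gives $H^1=0$ for the first value of $j$ and $H^0=0$ for the second. The remaining degrees follow by adding or subtracting points.

\vskip 3pt
\emph{Step 1. Subtracting $j$ general points does not change $H^1$.}

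We have $\alpha-nj>\beta-n\geq \binom n2$. By Lemma \ref{points}(b), a general $\Gamma\in C^j$ satisfies $h^0(E(-\Gamma))=\alpha-nj$, and hence $h^1(E(-\Gamma))=\beta$. By Serre duality,
$$H^1(E(-\Gamma))^{\vee}=\mathrm{Hom}(E(-\Gamma),K_C)=\mathrm{Hom}(E,K_C)=:T.$$
The space $T$ does not depend on $\Gamma$.

\vskip 3pt
\emph{Step 2. For general $\Gamma$, the form $t(s)\in H^0(K_C)$ is non-zero for all non-zero $s\in H^0(E(-\Gamma))$ and all non-zero $t\in T$.}

For $0\neq t\in T$, the kernel $F_t$ of $t:E\rightarrow K_C$ is a subbundle of rank $n-1$. By (\ref{gap}), it satisfies $\lambda(F_t)\leq \alpha/n-2\beta$. Consider the constructible set
$$Z:=\bigl\{([t],\Gamma)\in \PP(T)\times C^j: H^0(F_t(-\Gamma))\neq 0\bigr\}.$$
Lemma \ref{points}(a), applied to $F_t$, shows that every fibre of $Z\rightarrow \PP(T)$ has dimension less than $\alpha/n-2\beta+n-1$. Since $\dim \PP(T)=\beta-1$ and $\beta\geq n$, we obtain
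$$\dim (Z)<\frac{\alpha}{n}-\beta+n-2\leq \frac{\alpha-\beta}{n}-1<j.$$
So $Z$ does not dominate $C^j$, which is the assertion.

\vskip 3pt
\emph{Step 3. Deforming the line bundle $\OO_C(-\Gamma)$.}

Fix a general $\Gamma$. Each $v\in H^1(\OO_C)$ defines a cup product map
$$\varphi_v:H^0(E(-\Gamma))\longrightarrow H^1(E(-\Gamma)).$$
Choose $v$ so that $\varphi_v$ has the largest possible rank. Then every $\varphi_w$ maps $\mathrm{Ker}(\varphi_v)$ into $\mathrm{Im}(\varphi_v)$, for otherwise $\varphi_{v+\tau w}$ would have larger rank for small $\tau\neq 0$.

Suppose that $\varphi_v$ is neither injective nor surjective. Take $0\neq s\in \mathrm{Ker}(\varphi_v)$ and $0\neq t\in T$ vanishing on $\mathrm{Im}(\varphi_v)$. Then
$$\langle w,t(s)\rangle=\langle \varphi_w(s),t\rangle=0\quad \mbox{for all } w\in H^1(\OO_C).$$
Hence $t(s)=0$, which contradicts Step 2. So $\varphi_v$ is injective or surjective.

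Near the point $\OO_C(-\Gamma)$ of $\Pic^{-j}(C)$, the groups $H^0(E\otimes\xi)$ and $H^1(E\otimes \xi)$ are the kernel and cokernel of a matrix of regular functions of size $\beta\times(\alpha-nj)$. This matrix vanishes at $\OO_C(-\Gamma)$, and its derivative in the direction $v$ is $\varphi_v$ up to sign, see \cite{GL}. Along an arc with parameter $\tau$ and tangent vector $v$, it has the form $\tau(\pm\varphi_v+O(\tau))$. It is therefore injective or surjective for small $\tau\neq 0$, and (\ref{raynaud}) follows by semicontinuity.
\end{proof}

\subsection{Sections of bundles of small degree.}
To verify (\ref{gap}) we use the classical bounds of Castelnuovo and Clifford.

\begin{lem}\label{castelnuovo}
Let $C\subset \PP^r$ have degree $d$ and genus $g\geq 1$. Let $G$ be a globally generated bundle on $C$ of rank $\rho$ and degree $\ell$. Then
$$h^0(G)\leq \frac{\rho(\ell+d)^2}{2g}\qquad \mbox{and}\qquad \ell-h^0(G)\geq \min\Bigl\{\frac{\ell}{2},g\Bigr\}-\rho.$$
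\end{lem}

\begin{proof}
By repeatedly saturating a non-zero section, we filter $G$ with quotients that are effective line bundles. Their degrees are non-negative and add up to $\ell$. So it suffices to prove both inequalities for an effective line bundle $L$ of degree $\ell$.

The second inequality is Clifford's theorem if $L$ is special, and Riemann--Roch otherwise. For the first, note that $|L(1)|$ maps $C$ birationally onto a curve of degree at most $\ell+d$ in $\PP^N$, where
$$N=h^0(L(1))-1\geq h^0(L)+h^0(\OO_C(1))-2\geq h^0(L)+1.$$
Castelnuovo's bound, see \cite{ACGH} Chapter III, implies $2g(N-1)\leq (\ell+d)^2$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{numerical}.}
The hypothesis forces $g\geq 1$. Put
$$E_1:=E(n),\qquad e_1:=\deg(E_1)=e+n^2d,\qquad q:=e_1^2/g,\qquad \beta:=h^0(E_1).$$
Then $e_1\geq d$ and $\sigma(E_1)=\sigma(E)\geq 10n^2q$. Since $E_1$ contains $\OO_C(n)^{\oplus n}$, we have $\beta\geq n^2$. Lemma \ref{castelnuovo} gives $\beta\leq 2nq$, and in particular $q\geq 1$. The quotient of $E_1$ by $n-1$ general sections is a line bundle of degree $e_1$, so $\sigma(E_1)\leq e_1$. Therefore
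\begin{equation}\label{large}
e_1\geq 10n^2q,\quad \mbox{or equivalently}\quad g\geq 10n^2e_1.
\end{equation}

We apply Proposition \ref{criterion} to $E_2:=E_1^{\vee}\otimes K_C$, which has $h^1(E_2)=\beta$. A subbundle of $E_2$ of rank $\rho$, with $0<\rho<n$, has the form $F=G^{\vee}\otimes K_C$ for a quotient bundle $G$ of $E_1$. By Riemann--Roch and Serre duality,
$$\frac{h^0(E_2)}{n}-\frac{h^0(F)}{\rho}=\frac{\beta}{n}+\Phi,\quad \mbox{where}\quad \Phi:=\mu(G)-\mu(E_1)-\frac{h^0(G)}{\rho}.$$
As $2\beta\leq 4nq$, it is enough to show that $\Phi\geq 4nq$. Note that $G$ is globally generated.

If $\deg(G)\leq 3e_1$, the first inequality of Lemma \ref{castelnuovo} gives $h^0(G)\leq 8\rho q$. Hence
$$\Phi\geq \sigma(E_1)-8q\geq (10n^2-8)q\geq 4nq.$$
If $\deg(G)>3e_1$, the second inequality and (\ref{large}) give $\deg(G)-h^0(G)\geq \frac32 e_1-\rho$. Since $\rho\,\mu(E_1)\leq e_1$, we find
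$$\Phi\geq \frac{e_1}{2\rho}-1\geq 5nq-1\geq 4nq.$$
Thus $E_2$ satisfies Raynaud's condition, and so does $E$.
\hfill $\Box$

\section{Stable bundles on complete intersection curves}

On a complete intersection curve of type $(d_1,\ldots,d_{k-1})$, the ratio $g/d$ grows linearly with $\sum d_i$. To apply Theorem \ref{numerical}, it therefore suffices to bound $\sigma(E_{|C})$ from below by a fixed positive multiple of $d$.

Since we shall pass to a resolution of singularities, we work on a smooth projective variety $Y$ of dimension $k$ with a globally generated and big divisor $H$. Put $h:=H^k$. For a torsion free sheaf $F\neq 0$ on $Y$, define
$$\bmu(F):=\frac{c_1(F)\cdot H^{k-1}}{h\cdot \rk(F)}$$
and, if $k\geq 2$,
$$\nu(F):=\frac{2\ch_2(F)\cdot H^{k-2}}{h},\qquad \Delta(F):=\rk(F)\,\bmu(F)^2-\nu(F).$$
For a vector bundle, these numbers do not change under restriction to a smooth member of $|mH|$, as long as they remain defined.

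Bogomolov's inequality states that a $\bmu$-semistable torsion free sheaf $F$ satisfies
$$\bigl(c_1(F)^2-2\rk(F)\ch_2(F)\bigr)\cdot H^{k-2}\geq 0.$$
For nef polarizations see \cite{La} Theorem 3.2. Together with the Hodge index theorem, this gives $\Delta(F)\geq 0$. Now let $F$ be any torsion free sheaf of rank $n$, with Harder--Narasimhan slopes $\bmu_1\geq\cdots\geq \bmu_n$, each repeated according to the rank of its factor. Adding over the factors, we obtain
\begin{equation}\label{bogomolov}
\nu(F)\leq \bmu_1^{\,2}+\cdots+\bmu_n^{\,2}.
\end{equation}

For $\delta>0$, we call a vector bundle $E$ of rank $n\geq 2$ \emph{$\delta$-stable} if
$$\rk(G)\bigl(\bmu(G)-\bmu(E)\bigr)\geq \delta$$
for all torsion free quotients $G$ with $0<\rk(G)<n$. Equivalently, $\rk(F)(\bmu(E)-\bmu(F))\geq\delta$ for all subsheaves $F$ with $0<\rk(F)<n$.

\begin{lem}\label{margin}
Let $k\geq 2$, let $0<\delta\leq 1$ and let $E$ be a $\delta$-stable bundle on $Y$. If $D\in|mH|$ is smooth and $m\geq 2(1+\Delta(E))/\delta$, then $E_{|D}$ is $\frac{\delta}{4}$-stable.
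\end{lem}

\begin{proof}
The divisor $D$ is connected, because $H$ is nef and big. Let $G$ be a torsion free quotient of $E_{|D}$ of rank $\rho$, with $0<\rho<n$, and put $x:=\rho(\bmu(G)-\bmu(E))$. Here $\bmu(G)$ is computed on $D$. Let $E'$ be the kernel of the surjection $E\rightarrow G$ on $Y$. By Grothendieck--Riemann--Roch,
$$n\bmu(E')=n\bmu(E)-\rho m,\qquad \nu(E')=\nu(E)-2m\rho\,\bmu(G)+\rho m^2.$$
Write the Harder--Narasimhan slopes of $E'$ as $\bmu(E)-y_i$ for $i=1,\ldots,n$, so that $\sum y_i=\rho m$. Inequality (\ref{bogomolov}) for $E'$ becomes
\begin{equation}\label{variance}
\Delta(E)+2mx\geq \rho m^2-\sum_{i=1}^n y_i^2=\sum_{i=1}^n y_i(m-y_i).
\end{equation}

We claim that $\delta/n\leq y_i\leq m-\delta/n$ for all $i$. If $E'$ is semistable, then $y_i=\rho m/n$ and this is clear. Otherwise, the maximal destabilizing subsheaf of $E'$ is a subsheaf of $E$ of rank less than $n$, so its slope is at most $\bmu(E)-\delta/n$. The last Harder--Narasimhan quotient of $E'$ also has rank less than $n$, and it receives a generically surjective map from $E(-D)\subset E'$. Its slope is therefore at least $\bmu(E)-m+\delta/n$. This proves the claim.

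The right hand side of (\ref{variance}) is thus at least $\delta(m-\delta/n)\geq \delta m-1$. Hence
$$x\geq \frac{\delta}{2}-\frac{1+\Delta(E)}{2m}\geq \frac{\delta}{4},$$
as required.
\end{proof}

\noindent\emph{Proof of Theorem \ref{restriction}.}
We may assume that $n:=\rk(E)\geq 2$ and, after twisting, that $E$ is globally generated. Let $Y\rightarrow X$ be a resolution which is an isomorphism over the smooth locus of $X$. Let $H$ be the pull-back of the hyperplane class, so that $h=\deg(X)$, and write $E$ also for the pull-back of the bundle. Exceptional divisors have degree zero with respect to $H$, so $E$ is stable on $Y$. Degrees of sheaves are integers, hence $E$ is $\frac{1}{nh}$-stable. We show that one can take for $m_0$ any integer with
\begin{equation}\label{m0}
m_0\geq 6\cdot 4^k\, n^6\, h\,\Bigl(\bigl(\bmu(E)+n\bigr)^2+\Delta(E)\Bigr).
\end{equation}

Let $C\subset X$ be a smooth curve cut out by forms $f_1,\ldots,f_{k-1}$ of degrees $d_1\geq\cdots\geq d_{k-1}\geq m_0$. At a point of $C$, the maximal ideal of the local ring of $X$ is generated by $k$ elements. So $X$ is smooth along $C$, and we may regard $C$ as a complete intersection on $Y$.

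Consider the linear system on $Y$ spanned by $f_1$ and by the multiples of degree $d_1$ of $f_2,\ldots,f_{k-1}$. Its base locus is $C$. A general member $D$ is smooth away from $C$ by Bertini's theorem. It is smooth along $C$ because the differentials of the $f_i$ are independent there. Moreover, $C$ is cut out on $D$ by $f_2,\ldots,f_{k-1}$. Repeating this construction, we obtain a chain of smooth varieties
$$Y=Y_0\supset Y_1\supset\cdots\supset Y_{k-1}=C,\qquad Y_i\in \bigl|d_iH_{|Y_{i-1}}\bigr|.$$
Since $m_0\geq 2\cdot 4^{k-2}nh(1+\Delta(E))$, Lemma \ref{margin} applies at each of the $k-1$ steps. With $d:=\deg(C)$, we conclude that
\begin{equation}\label{sigma}
\sigma(E_{|C})\geq \frac{d}{4^{k-1}n^2h}.
\end{equation}

Adjunction for a general intersection of $k-1$ members of $|H|$ gives
$$K_Y\cdot H^{k-1}\geq -(k-1)h-2\geq -(k+1)h.$$
Using (\ref{m0}), we find that the genus $g$ of $C$ satisfies
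\begin{equation}\label{genus}
2g\geq \Bigl(\sum_i d_i-k-1\Bigr)d\geq 5\cdot 4^kn^6h\bigl(\bmu(E)+n\bigr)^2d.
\end{equation}
The degree of $E_{|C}$ is $e=n\bmu(E)d$. Multiplying (\ref{sigma}) and (\ref{genus}), we obtain
$$g\cdot\sigma(E_{|C})\geq 10n^4\bigl(\bmu(E)+n\bigr)^2d^2=10n^2(e+n^2d)^2.$$
Theorem \ref{numerical} now completes the proof.
\hfill $\Box$

\begin{rmk}
A single $m_0$ works for every bounded family of stable bundles on $X$, since one twist makes all its members globally generated. Consider for instance the stable bundles of rank $n$ with trivial determinant and fixed Chern classes on a smooth variety $X$. For every curve $C$ as in Theorem \ref{restriction}, their restrictions avoid the base locus of the generalized theta linear system on $SU_C(n)$.
\end{rmk}

\section{Complete intersections and the Minimal Resolution Conjecture}

We now apply Theorem \ref{restriction} to the exterior powers of $Q=T_{\PP^r}(-1)$. We shall use twice that a bundle on a normal variety $X\subset \PP^r$ is stable as soon as its restriction to one smooth complete intersection curve is stable. Indeed, by openness of stability, its restriction to a general curve of the same type is then stable, and a destabilizing subsheaf on $X$ would destabilize that restriction.

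\begin{lem}\label{polystable}
Let $X\subset \PP^r$ be normal of dimension at least $2$, and assume that $Q_{|X}$ is stable. For $1\leq i\leq r-1$, the bundle $\bigwedge^iQ_{|X}$ is a direct sum of globally generated stable bundles $E$, each satisfying
$$\bmu(E)=\frac ir\qquad \mbox{and}\qquad \Delta(E)\leq \binom ri.$$
\end{lem}

\begin{proof}
Cut $X$ successively by general hypersurfaces of large degree, until a smooth curve $C'$ is reached. All the intermediate varieties are normal. By the lemma of Enriques--Severi--Zariski, see \cite{Ha} Corollary III.7.8, we may arrange that restriction is an isomorphism of algebras
$$\End\Bigl(\bigwedge^iQ_{|X}\Bigr)\cong \End\Bigl(\bigwedge^iQ_{|C'}\Bigr).$$
By (\ref{sigma}), the bundle $Q_{|C'}$ is stable. By the theorem of Narasimhan and Seshadri \cite{NS}, its $i$-th exterior power is a direct sum of stable bundles of equal slope. Lifting the corresponding idempotents, we decompose $\bigwedge^iQ_{|X}$ into bundles whose restrictions to $C'$ are stable. These summands are stable and globally generated, with $\bmu=i/r$.

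The invariant $\Delta$ is non-negative on each summand, and it is additive because the slopes agree. Finally, the Euler sequence gives
$$\Delta\Bigl(\bigwedge^iQ_{|X}\Bigr)=\frac{r+1}{r}\binom{r-2}{i-1}\leq\binom ri,$$
which proves the last assertion.
\end{proof}

The next statement is an effective form of Corollary \ref{sections}.

\begin{thm}\label{effective}
Let $X\subset \PP^r$ be a normal projective variety of dimension $k\geq 2$ such that $Q_{|X}$ is stable. Every smooth curve cut out on $X$ by $k-1$ hypersurfaces of degrees at least $2^{10r}\deg(X)$ satisfies the Minimal Resolution Conjecture.
\end{thm}

\begin{proof}
Fix $1\leq i\leq r-1$ and put $R:=\binom ri$, so that $2\leq R\leq 2^{r-1}$. For each summand in Lemma \ref{polystable}, the right hand side of (\ref{m0}) is at most
$$6\cdot 4^rR^6\bigl((1+R)^2+R\bigr)\deg(X)\leq 18\cdot 4^rR^8\deg(X)\leq 2^{10r}\deg(X).$$
So on a curve $C$ as in the statement, every summand satisfies Raynaud's condition. The summands have the same slope, hence $\bigwedge^iQ_{|C}$ satisfies it too. The cases $i=0$ and $i=r$ concern line bundles.

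By (\ref{sigma}), the bundle $Q_{|C}$ is stable. It therefore has no trivial quotient, and $C$ is non-degenerate. The result follows from \cite{FMP} Corollary 1.8.
\end{proof}

\noindent\emph{Proof of Theorem \ref{ci}.}
Part (a) is Theorem \ref{effective} for $X=\PP^r$, whose tangent bundle is stable.

\vskip 3pt
(b) Let $f_1,\ldots,f_{r-1}$ be the equations of $C$, with $\deg(f_i)=d_i$. Put $N:=2^{10r}$, $h_0:=1$ and $h_j:=d_1\cdots d_j$. Suppose that $d_{j+1}<Nh_j$ for all $0\leq j\leq r-2$. Then $Nh_{j+1}<(Nh_j)^2$ for all these $j$, and so
$$\deg(C)=h_{r-1}<N^{2^{r-1}}=2^{5r2^r},$$
contrary to the hypothesis. Hence $d_{j+1}\geq Nh_j$ for some $j\leq r-2$.

Let $X\subset\PP^r$ be defined by $f_1,\ldots,f_j$. It is a connected complete intersection of dimension $r-j\geq 2$ and degree $h_j$, and it is smooth along $C$. Its singular locus misses the intersection of the remaining $r-j-1$ hypersurfaces, so it has dimension at most $r-j-2$. By Serre's criterion, $X$ is a normal variety. Since $Q_{|C}$ is stable, so is $Q_{|X}$. The remaining equations have degree at least $2^{10r}\deg(X)$, and Theorem \ref{effective} applies.

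\vskip 3pt
(c) Put $d:=\deg(C)$. Let $G$ be a quotient bundle of $Q_{|C}$ of rank $\rho$, with $0<\rho<r$. Then $G$ is globally generated. It is not trivial, because $C$ is non-degenerate. Hence $\det(G)$ is a globally generated line bundle of positive degree.

By a theorem of Lazarsfeld, see \cite{L} Exercise 4.12, the gonality of $C$ is at least $(d_1-1)d_2\cdots d_{r-1}$. If $d_1>r$, it follows that
$$\deg(G)\geq \Bigl(1-\frac{1}{d_1}\Bigr)d>\frac{r-1}{r}\,d\geq \frac{\rho d}{r}.$$
So $Q_{|C}$ is stable in this case.

For the general curve of an arbitrary type we use the Picard group of the universal family, as in \cite{Fl}. Let $B:=\bigoplus_i H^0(\OO_{\PP^r}(d_i))$ and let $K$ be its function field. The incidence variety
$$\bigl\{(x,f_1,\ldots,f_{r-1})\in \PP^r\times B: f_1(x)=\cdots=f_{r-1}(x)=0\bigr\}$$
is a vector bundle over $\PP^r$. Therefore the Picard group of the generic curve $C_K$ is generated by $\OO(1)$. A quotient $G$ as above which is defined over $K$ thus has degree at least $d$, and slope greater than $d/r$. The Harder--Narasimhan filtration of $Q$ on $C_{\overline K}$ is defined over $K$, so this bundle is semistable. Its maximal polystable subbundle of slope $d/r$ is also defined over $K$, so it is polystable.

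It remains to see that $Q_{|C}$ is simple for every smooth complete intersection as in the theorem. Let $V:=H^0(\OO_{\PP^r}(1))$. The curve is projectively normal and $K_C=\OO_C(a)$ with $a\geq r-3\geq 0$. Hence the map $V\otimes H^0(K_C)\rightarrow H^0(K_C(1))$ is surjective. By the Euler sequence and Serre duality, $H^0(Q_{|C})=V^{\vee}$. An endomorphism of $Q_{|C}$ is therefore induced by an endomorphism of $V^{\vee}$ for which every point of $C$ is an eigenline. As $C$ is irreducible and non-degenerate, it is a scalar.

So $Q$ is stable on $C_{\overline K}$. By openness of stability, it is stable on a general curve of the given type.
\hfill $\Box$

\begin{rmk}
Some stability hypothesis is needed in Theorem \ref{restriction} and Corollary \ref{sections}. Suppose that a bundle $E$ on a curve has a subbundle $F$ with $\mu(F)>\mu(E/F)+1$. Then $\chi(F\otimes\xi)>0>\chi((E/F)\otimes\xi)$ for all line bundles $\xi$ of a suitable degree, so (\ref{raynaud}) fails. In particular, if $T_{\PP^r|X}$ is not semistable, then MRC fails for the general complete intersection curve of high degree on a non-degenerate variety $X$.
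\end{rmk}

\end{document}
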